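\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vN}{\operatorname{vN}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

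\title[Brown Measures and Newtonian Capacity]{Brown Measures and Newtonian Capacity under Finite Free Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free Fisher information, Brown measure, Newtonian capacity, Haagerup--Schultz projections, Gibbs laws}
\subjclass[2020]{46L54, 47C15, 31B15}

\begin{document}

\begin{abstract}
We determine how singular the Brown measure of an operator can be if its real and imaginary parts have finite joint non-microstates free Fisher information. The answer is given by the Newtonian capacity of planar sets. We bound the Newtonian potential of the Brown measure in terms of the Fisher information. Conversely, we realize every compactly supported probability measure with bounded Newtonian potential as the Brown measure of an operator with finite free Fisher information. Hence the sets that are negligible for all such Brown measures are exactly those of capacity zero, and the least Fisher information of an operator with spectrum in a compact set $K$ is comparable to $\capa(K)^{-2}$. In contrast to the selfadjoint case, there need not be a density: the spectrum can be a Cantor set of dimension one.

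For Lipschitz conjugate variables, we prove that the Brown measure does have a bounded density, and we find the sharp bound. This applies in particular to Gibbs laws with arbitrary polynomial potentials.
\end{abstract}

\maketitle

\section{Introduction}

A tuple $X=(X_1,\dots,X_n)$ of noncommuting selfadjoint operators in a \emph{tracial $W^\ast$-probability space} $(\M,\tau)$, i.e., in a von Neumann algebra with a faithful normal tracial state, has no joint spectral measure. Its regularity is therefore expressed indirectly, most prominently by the finiteness of Voiculescu's \emph{non-microstates free Fisher information} $\Phi^\ast(X)$ \cite{Voi98}, or by Dabrowski's stronger condition of \emph{Lipschitz conjugate variables} \cite{Dab14,DI16}. A basic task is to find out what these conditions say about the spectra of operators built from $X$.

For one selfadjoint operator the answer is complete: $\Phi^\ast(X)$ is finite precisely if the distribution of $X$ has a density $\rho\in L^3(\R)$, and then it equals $\frac{4\pi^2}{3}\int\rho^3$ \cite{Voi98}. For several variables, finite free Fisher information excludes atoms for all non-constant selfadjoint polynomials \cite{CS16,MSW17}. Banna and Mai \cite{BM20} proved that their cumulative distribution functions are even H\"older continuous. For real linear combinations they obtained the optimal exponent $\frac23$, and a bounded density in the case of Lipschitz conjugate variables.

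Here, we ask what happens without selfadjointness.

Every $Z\in\M$ can be written as $Z=X_1+iX_2$ with selfadjoint $X_1,X_2$, and we abbreviate $\Phi^\ast(Z):=\Phi^\ast(X_1,X_2)$. The role of the eigenvalue distribution is played by the \emph{Brown measure} \cite{Bro86}, the unique compactly supported probability measure $\mu_Z$ on $\C$ with
$$\tau(\log|Z-w|)=\int_\C\log|z-w|\,d\mu_Z(z)\qquad\text{for all $w\in\C$}.$$
The problem is to describe the measures $\mu_Z$ that are compatible with $\Phi^\ast(Z)<\infty$.

Several neighboring questions have been answered. Nica, Shlyakhtenko, and Speicher \cite{NSS99} minimized $\Phi^\ast(Z)$ for a given distribution of $|Z|$, and \'Sniady \cite{Sni03} bounded the microstates free entropy of $Z$ in terms of the logarithmic energy of $\mu_Z$. Belinschi, Yin, and Zhong \cite{BYZ24} showed that adding a free circular element of variance $t$ always produces a Brown measure with density at most $\frac{1}{\pi t}$; see \cite{EJ25} for its edge behavior and \cite{BKZ22} for $R$-diagonal perturbations. Recently, absolute continuity was established for non-constant polynomials in circular elements \cite{CKMYZ26}. These results on densities all rely on free independence. Together with the selfadjoint case, they may suggest that $\Phi^\ast(Z)<\infty$ should force $\mu_Z$ to have a density. We will see that it does not, and we identify the condition that takes the place of absolute continuity.

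Recall that the \emph{Newtonian potential} of a finite measure $\mu$ on $\C\subset\R^3$ and the \emph{Newtonian capacity} of a compact set $K\subset\C$ are
$$U^\mu(z):=\int_\C\frac{d\mu(w)}{|z-w|}\qquad\text{and}\qquad \capa(K):=\Big(\inf_\mu\int_\C U^\mu\,d\mu\Big)^{-1},$$
where the infimum runs over all probability measures on $K$. We call a Borel set \emph{polar} if all its compact subsets have Newtonian capacity zero. Our first main result is the following inequality.

\begin{theorem}\label{thm:energy}
For every operator $Z$ in a tracial $W^\ast$-probability space, we have
\begin{equation}\label{eq:main}
\int_\C\bigg(\int_\C\frac{d\mu_Z(w)}{|z-w|}\bigg)^2d\mu_Z(z)\leq\pi^2\,\Phi^\ast(Z).
\end{equation}
\end{theorem}

If $\Phi^\ast(Z)<\infty$, then $\mu_Z$ thus vanishes on polar sets, and in particular on all sets of $\sigma$-finite length \cite[Theorem 8.7]{Mat95}. Restricting both integrals to a disc $B$ of radius $r$ gives $\mu_Z(B)\leq(4\pi^2\Phi^\ast(Z))^{1/3}r^{2/3}$, with the same exponent as in \cite{BM20}. Our second main result is a converse.

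\begin{theorem}\label{thm:converse}
There is an absolute constant $C$ with the following property. For every compactly supported probability measure $\mu$ on $\C$ with bounded Newtonian potential, there is an operator $Z$ in some tracial $W^\ast$-probability space such that
$$\mu_Z=\mu\qquad\text{and}\qquad\Phi^\ast(Z)\leq C\sup_{z\in\C}U^\mu(z)^2.$$
Moreover, $Z$ is similar to a normal operator, and its spectrum $\sigma(Z)$ equals $\supp\mu$.
\end{theorem}

Together, the two theorems determine the null sets and the measure classes of Brown measures under finite free Fisher information.

\begin{theorem}\label{thm:capacity}
The following statements hold, where $Z$ ranges over the operators in all tracial $W^\ast$-probability spaces.
\begin{enumerate}
\item A Borel set $E\subseteq\C$ satisfies $\mu_Z(E)=0$ for all $Z$ with $\Phi^\ast(Z)<\infty$ if and only if it is polar.
\item A compactly supported probability measure on $\C$ has the same null sets as $\mu_Z$ for some $Z$ with $\Phi^\ast(Z)<\infty$ if and only if it vanishes on polar sets.
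\item For every non-empty compact set $K\subset\C$,
$$\frac{1}{\pi^2\capa(K)^2}\leq\inf_{\supp\mu_Z\subseteq K}\Phi^\ast(Z)\leq\inf_{\sigma(Z)\subseteq K}\Phi^\ast(Z)\leq\frac{C}{\capa(K)^2}.$$
\end{enumerate}
\end{theorem}

For instance, the spectrum of an operator with finite free Fisher information can be a Cantor set of Hausdorff dimension one (see Example \ref{ex:Cantor}), but it never lies on a rectifiable curve. For Lipschitz conjugate variables, the picture changes.

\begin{theorem}\label{thm:density}
Suppose that $(X_1,\dots,X_n)$, $n\geq2$, has Lipschitz conjugate variables $(\xi_1,\dots,\xi_n)$, and put
$$\lambda:=\tfrac14\big\|(\partial_1-i\partial_2)(\xi_1+i\xi_2)\big\|.$$
Then, for every noncommutative polynomial $Q$, the Brown measure of the operator $X_1+iX_2+Q(X_3,\dots,X_n)$ has a density with respect to planar Lebesgue measure, and this density is bounded by $\frac\lambda\pi$.
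\end{theorem}

Circular elements attain this bound. We prove it in a form, Theorem \ref{thm:density_general}, which also contains the bound $\frac1{\pi t}$ of \cite{BYZ24} for bounded operators.

Two questions are not addressed here. Within a given measure class, we do not close the gap between the necessary condition $U^\mu\in L^2(\mu)$ and the sufficient condition $U^\mu\in L^\infty$. Also, Theorem \ref{thm:energy} gives information about a polynomial $P(X)$ only if $\Phi^\ast(P(X))$ is finite.

The paper has the following structure. Section \ref{sec:prelim} collects the background. In Section \ref{sec:density}, we study how the operator $(\tau\otimes\id)\partial$ acts on the invariant subspaces of Haagerup and Schultz, and we deduce Theorem \ref{thm:density}. In Section \ref{sec:energy}, we find an orthogonality relation along nests of such subspaces. It bounds the Cauchy integrals of $\mu_Z$ over half-planes, and averaging over directions gives Theorem \ref{thm:energy}. Section \ref{sec:converse}, which is independent of Sections \ref{sec:density} and \ref{sec:energy}, contains the construction behind Theorem \ref{thm:converse}. In Section \ref{sec:applications}, we derive Theorem \ref{thm:capacity} and discuss Gibbs laws.

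\tableofcontents

\section{Background on conjugate variables and Brown measures}\label{sec:prelim}

Throughout, $\langle a,b\rangle=\tau(b^\ast a)$ and $\|a\|_\alpha^\alpha=\tau(|a|^\alpha)$. Tensor products carry the bimodule structure $a\cdot(x\otimes y)\cdot b=ax\otimes yb$.

\subsection{Free Fisher information and Lipschitz conjugate variables}\label{subsec:Fisher}

Let $\partial_1,\dots,\partial_n$ be the derivations on noncommutative polynomials with $\partial_jx_k=\delta_{jk}1\otimes1$. Vectors $\xi_1,\dots,\xi_n\in L^2(\vN(X),\tau)$ are \emph{conjugate variables} for $X$ if
$$\tau(\xi_jP(X))=(\tau\otimes\tau)((\partial_jP)(X))$$
for all $P$ and $j$. In that case $\Phi^\ast(X):=\sum_j\|\xi_j\|_2^2$, and otherwise $\Phi^\ast(X):=\infty$. If $\Phi^\ast(X)<\infty$, then $X$ satisfies no algebraic relation \cite{MSW17}, and the $\partial_j$ are closable operators on $L^2$ \cite{Voi98}. We denote closures by the same symbols. The conjugate variables are \emph{Lipschitz} if they lie in the domain of the closure of $(\partial_1,\dots,\partial_n)$ and $\partial_j\xi_k\in\M\mathbin{\overline\otimes}\M^{\mathrm{op}}$ for all $j,k$. (In \cite{BM20}, this is required only for $j=k$.)

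For $Z=X_1+iX_2$, we put $\partial:=\frac12(\partial_1-i\partial_2)$ and $\bar\partial:=\frac12(\partial_1+i\partial_2)$, so that
\begin{equation}\label{eq:complex}
\partial Z=\bar\partial Z^\ast=1\otimes1\qquad\text{and}\qquad\partial Z^\ast=\bar\partial Z=0.
\end{equation}
Conjugate variables $\xi_1,\xi_2$ for $(X_1,X_2)$ are selfadjoint, so they amount to a single vector $\xi_Z=\frac12(\xi_1-i\xi_2)\in L^2(\vN(Z),\tau)$ with $\tau(\xi_ZF)=(\tau\otimes\tau)(\partial F)$ for all polynomials $F$ in $Z,Z^\ast$. We have $\Phi^\ast(Z)=4\|\xi_Z\|_2^2$.

\subsection{Regular operators}\label{subsec:regular}

We call $Z$ \emph{$\lambda$-regular} if $\M$ has a weakly dense $\ast$-subalgebra $\A$, generated by $Z$ and a unital $\ast$-subalgebra $\B$, such that:
\begin{itemize}
\item there are derivations $\partial,\bar\partial:\A\to\A\otimes\A$ that vanish on $\B$ and satisfy \eqref{eq:complex};
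\item there is $\xi\in L^2(\M,\tau)$ with $\tau(\xi a)=(\tau\otimes\tau)(\partial a)$ for all $a\in\A$;
\item $\xi^\ast$ lies in the domain of the closure of $\partial$, and $\partial\xi^\ast\in\M\mathbin{\overline\otimes}\M^{\mathrm{op}}$ has norm at most $\lambda$.
\end{itemize}
Here $\partial$ is closable, because the first two conditions and the Leibniz rule give Voiculescu's formula \cite{Voi98}
\begin{equation}\label{eq:adjoint}
\partial^\ast(a\otimes b)=a\xi^\ast b-(\id\otimes\tau)(\bar\partial a)\,b-a\,(\tau\otimes\id)(\bar\partial b)\qquad\text{for $a,b\in\A$}.
\end{equation}
The conditional expectation of $\xi$ onto $\vN(Z)$ is $\xi_Z$.

We need two examples. The operator in Theorem \ref{thm:density} is $\lambda$-regular in $\vN(X)$, with $\B$ generated by $X_3,\dots,X_n$. If $c$ is a standard circular element that is $\ast$-free from $Z_0$, then $Z_0+\sqrt t\,c$ is $t^{-1}$-regular in $\vN(Z_0,c)$, with $\B$ generated by $Z_0$ and $\xi=t^{-1/2}c^\ast$; see \cite[Section 3]{Voi98}.

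\subsection{Determinants and Haagerup--Schultz projections}

We use the following facts from \cite{Bro86,FK86,HS07}. The Fuglede--Kadison determinant $\exp\tau(\log|a|)$ is multiplicative on the affiliated operators with $\tau(\log^+|a|)<\infty$. For $a,b\in\M$, the function $\omega\mapsto\tau(\log|a+\omega b|)$ is subharmonic. We have $\tau(f(Z))=\int f\,d\mu_Z$ for $f$ holomorphic near $\sigma(Z)$. Finally, $\|\cdot\|_\alpha^\alpha$ is subadditive for $0<\alpha\leq1$.

In a corner $p\M p$, we always work with the restriction of $\tau$, so that Brown measures there have total mass $\tau(p)$.

\begin{theorem}[{\cite[Main Theorem 1.1]{HS09}}]\label{thm:HS}
For $Z\in\M$ and Borel sets $B\subseteq\C$, there are projections $p(B)\in\vN(Z)$, increasing in $B$, such that $Zp(B)=p(B)Zp(B)$ and $\tau(p(B))=\mu_Z(B)$. The compressions of $Z$ to $p(B)$ and to $1-p(B)$ have the Brown measures $\mu_Z|_B$ and $\mu_Z|_{\C\setminus B}$, respectively.
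\end{theorem}

This is stated in \cite{HS09} for II$_1$ factors; as noted there, the general case follows by embedding $\M$ into one.

\section{Bounded densities under the assumption of Lipschitz conjugate variables}\label{sec:density}

Throughout this section, $Z$ is $\lambda$-regular and $\mu:=\mu_Z$. We fix $\zeta\in\C$ and write
$$Y:=Z-\zeta,\qquad B_r:=\{z\mid|z-\zeta|\leq r\},\qquad p_r:=p(B_r),\qquad q_r:=1-p_r.$$
Note that $p_t\to p_s$ in $L^2$ as $t\searrow s$. Theorem \ref{thm:density} is a special case of the following result.

\begin{theorem}\label{thm:density_general}
The Brown measure of a $\lambda$-regular operator has a density which is bounded by $\frac\lambda\pi$.
\end{theorem}

\subsection{Ingredients for the proof of Theorem \ref{thm:density_general}}

\subsubsection{A localized bound for noncommutative derivatives}

Our main tool is the operator $D:=(\tau\otimes\id)\partial$. Its boundedness under Lipschitz conjugate variables, and commutation relations of the kind used below, go back to Dabrowski \cite{Dab14}. What we need in addition is the factor $\tau(p)$ in \eqref{eq:local}.

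\begin{lemma}\label{lem:local}
The map $D$ extends to a bounded operator on $L^2(\M,\tau)$ with $\|D\|\leq\sqrt\lambda$. If a projection $p\in\M$ satisfies $D(p)=D(p)p$, then
\begin{equation}\label{eq:local}
\|D(pF)-D(p)F\|_2\leq\sqrt{\lambda\tau(p)}\,\|F\|_2\qquad\text{for all $F\in\M$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b,F\in\A$. We apply $\partial$ to \eqref{eq:adjoint} and use $(\partial\otimes\id)\bar\partial=(\id\otimes\bar\partial)\partial$ and $(\id\otimes\partial)\bar\partial=(\bar\partial\otimes\id)\partial$. This gives
$$\partial\partial^\ast(a\otimes b)=a\cdot\partial\xi^\ast\cdot b+(\id\otimes\partial^\ast)(\partial a\otimes b)+(\partial^\ast\otimes\id)(a\otimes\partial b).$$
Now pair with $a\otimes b$. The first term is the value at $\partial\xi^\ast$ of the positive functional $\tau(a^\ast a\,\cdot)\otimes\tau(bb^\ast\,\cdot)$. The other two add up to $2\Re\langle\partial a\otimes b,a\otimes\partial b\rangle=2\Re\langle a',b'\rangle$, where
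$$a':=(\tau\otimes\id)(a^\ast\cdot\partial a)=D(a^\ast a)-D(a^\ast)a,\qquad b':=(\id\otimes\tau)(\partial b\cdot b^\ast).$$
Since $\langle F,\partial^\ast(a\otimes b)\rangle=\langle D(a^\ast F)-D(a^\ast)F,b\rangle$, we obtain
$$|\langle D(a^\ast F)-D(a^\ast)F,b\rangle|^2\leq\|F\|_2^2\big(\lambda\|a\|_2^2\|b\|_2^2+2\|a'\|_2\|b'\|_2\big).$$
For $a=1$, we have $a'=0$, so $\|D\|\leq\sqrt\lambda$. Next, keep $b$ and $F$ fixed and, by Kaplansky's density theorem, let $a$ tend strongly to $p$ through selfadjoint contractions. Then $a'\to D(p)-D(p)p=0$ in $L^2$. This proves \eqref{eq:local} for $F\in\A$, and a second use of Kaplansky's theorem extends it to $\M$.
\end{proof}

By continuity, we have for all $a\in L^2(\M,\tau)$ that
\begin{equation}\label{eq:rules}
D(aY)=D(a)Y+\tau(a),\qquad D(aY^\ast)=D(a)Y^\ast,\qquad\tau(D(a))=\tau(\xi a).
\end{equation}
Moreover, $D(1)=0$, and $D$ maps $L^2(\vN(Z),\tau)$ into itself.

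\subsubsection{Growth of powers on invariant subspaces}

We first bound the small singular values of $Z-w$ by the argument of \cite{CS16,MSW17,BM20}. The projections $e=\one_{[0,\epsilon]}(|Z-w|)$ and $f=\one_{[0,\epsilon]}(|(Z-w)^\ast|)$ have the same trace, and \eqref{eq:rules} gives $\tau(f)e=D(f(Z-w))e-D(f)(Z-w)e$. Taking $L^2$-norms, we get $\tau(e)\leq2\sqrt\lambda\,\epsilon$. Hence $Z-w$ has an inverse affiliated with $\M$, and
\begin{equation}\label{eq:resolvent}
\sup_{w\in\C}\|(Z-w)^{-1}\|_\alpha<\infty\qquad\text{for $0<\alpha<1$}.
\end{equation}
By triangularity, the compressions of $Z-w$ to $p_s$ and $q_t$ have the inverses $(Z-w)^{-1}p_s$ and $q_t(Z-w)^{-1}$ in the respective corners. In particular, $q_tY^{-k}=q_tY^{-k}q_t$.

The spectra of these compressions may be larger than the supports of their Brown measures. The next lemma is a substitute for the spectral radius formula.

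\begin{lemma}\label{lem:powers}
Let $0<\alpha<1$ and $0<s<r<t$. There is a constant $C$ such that for all $k\geq1$
\begin{equation}\label{eq:powers}
\|Y^kp_s\|_\alpha^\alpha\leq Ck\,r^{\alpha k}\qquad\text{and}\qquad\|q_tY^{-k}\|_\alpha^\alpha\leq Ck\,r^{-\alpha k}.
\end{equation}
If $Y$ is invertible in $\M$, then moreover $\sum_{k\geq0}\|q_tY^{-k-1}\|_1\|Y^kp_s\|_1<\infty$.
\end{lemma}

\begin{proof}
Let $S$ be the compression of $Y/r$ to $p_s$ in the first case and to $q_t$ in the second. We work in that corner and put $T:=S^k$. For $|\omega|=1$, the expansion $(T-\omega)^{-1}=\frac1{k\omega}\sum_{w^k=\omega}w(S-w)^{-1}$ and \eqref{eq:resolvent} show that $\|(T-\omega)^{-1}\|_\alpha^\alpha\leq Ck$.

Put $(A_\omega,G):=(1-\omega T,T)$ in the first case and $(A_\omega,G):=(T-\omega,1)$ in the second. After enlarging $C$, we have $\|GA_\omega^{-1}\|_\alpha^\alpha\leq Ck$ for $|\omega|=1$. The Brown measure of $S$ lies inside, respectively outside, the unit circle. By Jensen's formula, the mean of $\tau(\log|A_\omega|)$ over $|\omega|=1$ therefore equals the finite number $\tau(\log|A_0|)$.

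For $\epsilon>0$, the operator $H_\omega:=A_\omega^\ast A_\omega+\epsilon^2G^\ast G$ is invertible for all $\omega\in\C$. With $A':=\frac{d}{d\omega}A_\omega$, we compute
$$\frac{\partial^2}{\partial\omega\,\partial\bar\omega}\tau(\log H_\omega)=\tau\big(H_\omega^{-1}A'^\ast(1-A_\omega H_\omega^{-1}A_\omega^\ast)A'\big)\geq0.$$
Thus the value at $\omega=0$ of
$$\tau(\log H_\omega)-2\tau(\log|A_\omega|)=\tau\big(\log(1+\epsilon^2|GA_\omega^{-1}|^2)\big)$$
is at most its mean over the unit circle. Now $\int_0^\infty\log(1+\epsilon^2x^2)\epsilon^{-1-\alpha}\,d\epsilon$ is a constant multiple of $x^\alpha$. Integrating in $\epsilon$, we get $\|GA_0^{-1}\|_\alpha^\alpha\leq Ck$, which is \eqref{eq:powers}.

For the last assertion, apply the two bounds with radii $s<r_1<r_2<t$, use $\|a\|_1\leq\|a\|_\alpha^\alpha\|a\|^{1-\alpha}$, and take $\alpha$ so close to $1$ that $(r_1/r_2)^\alpha(\|Y\|\|Y^{-1}\|)^{1-\alpha}<1$.
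\end{proof}

\subsubsection{The action of $D$ on invariant subspaces}\label{subsubsec:action}

Given $0<s<t$, choose $s<s'<t'<t$ and define the projections
$$\pi_m:=\bigwedge_{k\geq1}\Big(\one_{[0,m(s')^k]}\big(|Y^kp_s|\big)\wedge\one_{[0,m(t')^{-k}]}\big(|(q_tY^{-k})^\ast|\big)\Big).$$
By \eqref{eq:powers} with $\alpha=\frac12$ and Chebyshev's inequality, $\tau(1-\pi_m)=O(m^{-1/2})$. So the contractions $u_m:=\pi_mq_t$ and $v_m:=p_s\pi_m$ converge $\ast$-strongly to $q_t$ and $p_s$, and they satisfy
\begin{equation}\label{eq:cutoff}
\|u_mY^{-k}\|\leq m(t')^{-k}\qquad\text{and}\qquad\|Y^kv_m\|\leq m(s')^k.
\end{equation}
For $a\in\M$, iterating the first rule in \eqref{eq:rules} gives
$$D(au_m)=D(au_mY^{-l})Y^l+\sum_{k=0}^{l-1}\tau(au_mY^{-k-1})Y^k.$$
We multiply by $v_m$ from the right and let $l\to\infty$. By \eqref{eq:cutoff}, the first term disappears:
\begin{equation}\label{eq:series}
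D(au_m)v_m=\sum_{k\geq0}\tau(au_mY^{-k-1})\,Y^kv_m.
\end{equation}

\begin{lemma}\label{lem:triangular}
For all $s>0$ and $a\in\M$, we have
$$D(ap_s)=D(ap_s)p_s\qquad\text{and}\qquad D(p_saq_s)p_s=0.$$
\end{lemma}

\begin{proof}
By the second rule in \eqref{eq:rules}, $D(av_m^\ast)u_m^\ast=D(a(Y^kv_m)^\ast)(u_mY^{-k})^\ast$ for every $k$. This vanishes by \eqref{eq:cutoff}. Further, $u_mY^{-k-1}p_s=0$ for all $k$, so \eqref{eq:series} gives $D(p_sau_m)v_m=0$. In both identities, let $m\to\infty$ and then $t\searrow s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density_general}}

It suffices to show that $\mu(B_r)\leq\lambda r^2$ for all $\zeta$ and $r$. We may assume that $p:=p_r\neq0$. For $F\in p\M p$, put
$$D_p(F):=D(F)-D(p)F.$$
By Lemma \ref{lem:triangular}, we have $D(F)=D(F)p$ and $D_p(p)=0$. Lemma \ref{lem:local} therefore applies and gives $\|D_p(F)\|_2\leq\sqrt{\lambda\mu(B_r)}\|F\|_2$.

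Fix $w\in\C$ and let $y:=p(Z-w)p$. Then $Fy=F(Z-w)-FZq_r$ and $Fy^\ast=F(Z-w)^\ast$. Since $D(FZq_r)p=0$ by Lemma \ref{lem:triangular}, the rules \eqref{eq:rules} pass to the corner:
$$D_p(Fy)=D_p(F)y+\tau(F)p\qquad\text{and}\qquad D_p(Fy^\ast)=D_p(F)y^\ast.$$
For $\epsilon>0$, let $R$ be the inverse of $y^\ast y+\epsilon p$ in $p\M p$. Applying $D_p$ to $p=R(y^\ast y+\epsilon p)$ yields $0=D_p(R)(y^\ast y+\epsilon p)+\tau(Ry^\ast)p$, that is,
$$D_p(R)=-\tau(Ry^\ast)R.$$
So $R$ is an eigenvector of $D_p$, and consequently $|\tau(Ry^\ast)|\leq\sqrt{\lambda\mu(B_r)}$.

The number $|\tau(Ry^\ast)|$ is the length of the gradient of $w\mapsto\frac12\tau(\log(y^\ast y+\epsilon p))$, the logarithm being taken in $p\M p$. Letting $\epsilon\searrow0$, we see that
$$w\mapsto\int_{B_r}\log|z-w|\,d\mu(z)$$
is Lipschitz continuous with constant $\sqrt{\lambda\mu(B_r)}$. Its mean over the circle $|w-\zeta|=\rho$ equals $\mu(B_r)\log\rho$ for $\rho>r$. Hence $\mu(B_r)/r\leq\sqrt{\lambda\mu(B_r)}$, as desired. \qed

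\section{Newtonian potentials under the assumption of finite free Fisher information}\label{sec:energy}

We now decompose the conjugate variable along a nest of Haagerup--Schultz projections. Such nests serve as Schur triangular forms; compare \cite{Sni03,DSZ15}.

\subsection{An orthogonality relation}

We keep the assumptions and the notation of Section \ref{sec:density}, and we suppose in addition that $|\zeta|>\|Z\|$, so that $Y$ is invertible. Put
$$\eta_s:=\xi_Zp_s-D(p_s).$$
By Lemma \ref{lem:triangular}, we have $\eta_s=\eta_sp_s$.

\begin{lemma}\label{lem:orthogonal}
Let $s>0$.
\begin{enumerate}
\item For $t>s$ and Borel sets $E\subseteq E'\subseteq B_s$,
$$\tau\big(D(q_t)(p(E')-p(E))\big)=\int_{E'\setminus E}\int_{\C\setminus B_t}\frac{d\mu(w)}{w-z}\,d\mu(z).$$
\item For $t\geq s$, the vector $\eta_s$ is orthogonal to $D(p_t)p_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t>s$. Take $a=1$ in \eqref{eq:series} and let $m\to\infty$. The last assertion of Lemma \ref{lem:powers} justifies dominated convergence, and so
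$$W:=D(q_t)p_s=\sum_{k\geq0}\tau(q_tY^{-k-1})\,Y^kp_s\qquad\text{in $L^1(\M,\tau)$}.$$
By Theorem \ref{thm:HS}, we have $\tau(q_tY^{-k-1})=\int_{\C\setminus B_t}(w-\zeta)^{-k-1}d\mu(w)$ and $\tau(Y^kp(E))=\int_E(z-\zeta)^kd\mu(z)$. Summing the geometric series gives (i).

For (ii), let $f_l:=\sum_{k\leq l}\tau(q_tY^{-k-1})Y^k$. The second rule in \eqref{eq:rules} and Lemma \ref{lem:triangular} give
$$D\big((f_lv_m)^\ast\big)=D(v_m^\ast)f_l^\ast=D(v_m^\ast)(f_lp_s)^\ast.$$
As $l\to\infty$, we have $f_lp_s\to W$ in measure and, by \eqref{eq:cutoff}, $f_lv_m\to Wv_m$ in operator norm. Hence $D(v_m^\ast W^\ast)=D(v_m^\ast)W^\ast$. We take the trace and use the third rule in \eqref{eq:rules}:
$$\langle\xi v_m^\ast,W\rangle=\langle D(v_m^\ast),W\rangle.$$
Now let $m\to\infty$. Since $W\in L^2(\vN(Z),\tau)$, we may replace $\xi$ by $\xi_Z$, and we get $\langle\eta_s,W\rangle=0$. As $D(q_t)=-D(p_t)$, this is (ii) for $t>s$. The case $t=s$ follows by letting $t\searrow s$.
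\end{proof}

\subsection{Cauchy integrals over half-planes}

\begin{proposition}\label{prop:halfplane}
Let $Z$ be $\lambda$-regular for some $\lambda$, and let $\mu=\mu_Z$. For every $\theta\in\R$, the function
$$G_\theta(z):=\int_{\Re(e^{-i\theta}(w-z))>0}\frac{d\mu(w)}{w-z}$$
satisfies $\int_\C|G_\theta|^2\,d\mu\leq\Phi^\ast(Z)$.
\end{proposition}

\begin{proof}
Let $|\zeta|>\|Z\|$. Choose radii $0<r_0<\dots<r_l$ with $p_{r_0}=0$ and $p_{r_l}=1$, and put $e_k:=p_{r_k}-p_{r_{k-1}}$. We have
$$\eta_{r_k}p_{r_{k-1}}=\eta_{r_{k-1}}-D(e_k)p_{r_{k-1}},$$
and the two terms on the right are orthogonal by Lemma \ref{lem:orthogonal} (ii). Therefore
$$\|\eta_{r_k}\|_2^2=\|\eta_{r_k}p_{r_{k-1}}\|_2^2+\|\eta_{r_k}e_k\|_2^2\geq\|\eta_{r_{k-1}}\|_2^2+\|\eta_{r_k}e_k\|_2^2.$$
Since $\eta_{r_l}=\xi_Z$, this telescopes to $\sum_k\|\eta_{r_k}e_k\|_2^2\leq\|\xi_Z\|_2^2$. From $D(q_{r_k})e_k=\eta_{r_k}e_k-\xi_Ze_k$, we conclude that
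\begin{equation}\label{eq:square}
\sum_{k=1}^l\|D(q_{r_k})e_k\|_2^2\leq4\|\xi_Z\|_2^2=\Phi^\ast(Z).
\end{equation}

Put $g_k(z):=\int_{\C\setminus B_{r_k}}(w-z)^{-1}d\mu(w)$, and let $r_{k-1}<s<r_k$. Take a finite Borel partition $E_1,E_2,\dots$ of $B_s\setminus B_{r_{k-1}}$. The successive differences of the projections $p(B_{r_{k-1}}\cup E_1\cup\dots\cup E_j)$ are mutually orthogonal subprojections of $e_k$ with traces $\mu(E_j)$. Bessel's inequality and Lemma \ref{lem:orthogonal} (i) give
$$\|D(q_{r_k})e_k\|_2^2\geq\sum_{j:\,\mu(E_j)>0}\frac1{\mu(E_j)}\Big|\int_{E_j}g_k\,d\mu\Big|^2.$$
We refine the partition and then let $s\nearrow r_k$. Since $\mu$ has a bounded density by Theorem \ref{thm:density_general}, circles are null sets, and \eqref{eq:square} yields
$$\sum_{k=1}^l\int_{B_{r_k}\setminus B_{r_{k-1}}}|g_k|^2\,d\mu\leq\Phi^\ast(Z).$$
The bounded density also makes $U^\mu$ bounded. By dominated convergence, letting the mesh tend to zero gives
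$$\int_\C\bigg|\int_{|w-\zeta|>|z-\zeta|}\frac{d\mu(w)}{w-z}\bigg|^2d\mu(z)\leq\Phi^\ast(Z).$$
Finally, take $\zeta=-\rho e^{i\theta}$ and let $\rho\to\infty$, again with dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}

For $u\neq0$, the integral of $e^{i\theta}$ over those $\theta\in[0,2\pi)$ with $\Re(e^{-i\theta}u)>0$ equals $2u/|u|$. In the situation of Proposition \ref{prop:halfplane}, we thus have
$$U^\mu(z)=\frac12\int_0^{2\pi}e^{i\theta}G_\theta(z)\,d\theta.$$
Minkowski's inequality now gives \eqref{eq:main} for all $\lambda$-regular operators, with no dependence on $\lambda$.

For arbitrary $Z$, let $c$ be a standard circular element that is $\ast$-free from $Z$. Then $Z_t:=Z+\sqrt t\,c$ is $t^{-1}$-regular, and $\Phi^\ast(Z_t)\leq\Phi^\ast(Z)$ by \cite{Voi98}. It is well known that $\mu_{Z_t}\to\mu_Z$ weakly as $t\searrow0$. Indeed, the function $\omega\mapsto\tau(\log|Z-w+\omega c|)$ is subharmonic and radial, so it decreases to its value at $0$ as $|\omega|\searrow0$. The logarithmic potentials of the $\mu_{Z_t}$ therefore converge in $L^1_{\mathrm{loc}}$ to that of $\mu_Z$, and we may take Laplacians. The left hand side of \eqref{eq:main} is the integral of a non-negative lower semicontinuous function against $\mu_Z^{\otimes3}$. Hence it is weakly lower semicontinuous in the measure, and \eqref{eq:main} passes from $Z_t$ to $Z$. \qed

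\section{Operators with finite free Fisher information and prescribed Brown measure}\label{sec:converse}

This section is devoted to Theorem \ref{thm:converse}. We conjugate an almost normal operator by a product of factors, one for each dyadic scale, where each factor mixes only those parts of the spectrum that are close at its scale. The result depends holomorphically on a circular system, which gives access to its Fisher information.

\subsection{Holomorphic functions of circular elements}\label{subsec:holomorphic}

Let $\E$ be a finite-dimensional unital $\ast$-subalgebra of $\M$, and let $(c_j)$ be a finite $\ast$-free family of standard circular elements, $\ast$-free from $\E$. Let $\cP$ be the algebra generated by $\E$ and the $c_j$, without their adjoints, and let $\K$ be the closure of $\cP\otimes\cP$ in $L^2\otimes L^2$. It is a bimodule over the norm closure of $\cP$. For a family $u=(u_j)$ in $\K$, let $\delta_u$ be the $L^2\otimes L^2$-valued derivation on the $\ast$-algebra generated by $\cP$ with
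$$\delta_u(\E)=0,\qquad\delta_u(c_j)=u_j,\qquad\delta_u(c_j^\ast)=0.$$
The next lemma is an integration by parts in the spirit of Malliavin calculus. Thanks to holomorphy, no derivatives of $u$ enter the bound.

\begin{lemma}\label{lem:Malliavin}
For every $F$ in the $\ast$-algebra generated by $\cP$,
$$|(\tau\otimes\tau)(\delta_uF)|\leq\|F\|_2\Big(\sum_j\|u_j\|_2^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
We may assume that all $u_j$ lie in $\cP\otimes\cP$. Let $\partial_{c_j}$ be the derivation $\partial$ that belongs to $c_j$ and vanishes on the other generators and their adjoints. Its conjugate variable is $c_j^\ast$. With $(x\otimes y)^\dagger:=x^\ast\otimes y^\ast$, we have
$$(\tau\otimes\tau)(\delta_uF)=\sum_j\langle\partial_{c_j}F,u_j^\dagger\rangle=\Big\langle F,\sum_j\partial_{c_j}^\ast u_j^\dagger\Big\rangle.$$
For $x,y\in\cP$, formula \eqref{eq:adjoint} shows that $\partial_{c_j}^\ast(x^\ast\otimes y^\ast)$ differs from $x^\ast c_jy^\ast$ by an element of $\cP^\ast$. Every $\partial_{c_k}$ vanishes on $\cP^\ast$, so $\partial_{c_k}\partial_{c_j}^\ast u_j^\dagger=\delta_{jk}u_j^\dagger$. Thus $\|\sum_j\partial_{c_j}^\ast u_j^\dagger\|_2^2=\sum_j\|u_j\|_2^2$.
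\end{proof}

\subsection{The multiscale model}

By dilation, we may assume in Theorem \ref{thm:converse} that $U^\mu\leq1$ on $\C$. In the following, $\gamma\in(0,\frac1{12})$ is a small absolute constant, and $C$ stands for absolute constants that do not depend on $\gamma$.

Divide $\C$ into a grid of half-open squares of side $\ell_0>0$. We label the squares of positive measure by letters $a,b,\dots$, and we write $z_a$ for their centers and $m_a$ for their masses. Put $d_{ab}:=\max(\ell_0,|z_a-z_b|)$. Let $\ell_n:=2^n\ell_0$ for $0\leq n\leq L$, where $L$ is so large that $\ell_L\geq\max d_{ab}$. Every point of the square $b$ is within distance $2d_{ab}$ of $z_a$. Hence $U^\mu(z_a)\leq1$ gives
\begin{equation}\label{eq:mass}
\sum_b\frac{m_b}{d_{ab}}\leq2,\qquad m_a\leq2\ell_0,\qquad\sum_{n=0}^L\ \sum_{b:\,d_{ab}\leq\ell_n}\frac{m_b}{\ell_n}\leq4\qquad\text{for all $a$}.
\end{equation}

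Let $\E$ be spanned by mutually orthogonal projections $e_a$ with $\tau(e_a)=m_a$, and take circular elements $c,c_0,\dots,c_L$ as in Subsection \ref{subsec:holomorphic}. For $x$ in $\M$ or in $\K$, we write
$$x_{ab}:=e_axe_b,\qquad P_\Delta x:=\sum_ax_{aa},\qquad P_nx:=\sum_{d_{ab}\leq\ell_n}x_{ab}.$$
On $\K$, the maps $P_\Delta$ and $P_n$ are orthogonal projections, and $P_L=\id$. We define
$$N_0:=\sum_az_ae_a,\qquad N:=N_0+\gamma\ell_0^{1/2}P_\Delta c,\qquad T_n:=\gamma\ell_n^{-1/2}P_nc_n,$$
$$h_{-1}:=1,\qquad h_n:=(1+T_n)h_{n-1},\qquad h:=h_L.$$
Since $\|e_ace_a\|=2\sqrt{m_a}$, we have
\begin{equation}\label{eq:N}
\|N-N_0\|\leq3\gamma\ell_0.
\end{equation}
Our model is $Z:=hNh^{-1}$. The sum $\sum_n\|T_n\|$ need not stay bounded as $\ell_0\to0$. We control $h$ instead by an inequality of Haagerup--Buchholz type; compare \cite{Buc99}.

\begin{lemma}\label{lem:h}
Each $h_n$ is invertible, and
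$$\|h_n^{\pm1}-1\|\leq C\gamma\qquad\text{and}\qquad\|[N_0,h_n^{\pm1}]\|\leq C\gamma\ell_n.$$
\end{lemma}

\begin{proof}
A \emph{path} of length $r$ is a sequence $\omega=(a_0,n_1,a_1,\dots,n_r,a_r)$ with $d_{a_{j-1}a_j}\leq\ell_{n_j}$ for all $j$. Put $T_\omega:=(T_{n_1})_{a_0a_1}\cdots(T_{n_r})_{a_{r-1}a_r}$. We claim that for all scalars $\beta_\omega$ with $|\beta_\omega|\leq1$,
\begin{equation}\label{eq:Haagerup}
\Big\|\sum_{\omega\text{ of length }r}\beta_\omega T_\omega\Big\|\leq(r+1)(2\gamma)^r.
\end{equation}

In the Fock space model \cite{Shl99}, $c_n=l_n+\tilde l_n^\ast$, where any two operators $l,l'$ from the family $(l_n,\tilde l_n)_n$ satisfy $l^\ast xl'=\delta_{l,l'}\tau(x)$ for $x\in\E$. Upon expanding $T_\omega$, only $r+1$ terms survive: the $j$-th consists of $j$ creation operators followed by $r-j$ annihilation operators. Let $L_\omega$ and $\tilde L_\omega$ be obtained from $T_\omega$ by replacing every $c_n$ with $l_n$ and with $\tilde l_n$, respectively; for a path $(a)$ of length zero, both equal $e_a$. For paths $\omega,\omega'$ of the same length $j$,
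$$L_\omega^\ast L_{\omega'}=\tilde L_\omega^\ast\tilde L_{\omega'}=\delta_{\omega,\omega'}\,w(\omega)\,e_{a_j},\qquad\text{where}\quad w(\omega):=\prod_{k=1}^j\frac{\gamma^2m_{a_{k-1}}}{\ell_{n_k}}.$$
By \eqref{eq:mass}, the weights of all paths of length $j$ with a given endpoint sum to at most $(2\gamma)^{2j}$. Now the $j$-th part of the sum in \eqref{eq:Haagerup} has the form $\sum_a\sum_{\omega,\omega'}\beta_{\omega,\omega'}L_\omega\tilde L_{\omega'}^\ast$ with $|\beta_{\omega,\omega'}|\leq1$, where $\omega$ and $\omega'$ have lengths $j$ and $r-j$ and both end at $a$. By the orthogonality relations, its norm is the maximum over $a$ of the norms of the scalar matrices $(\beta_{\omega,\omega'}w(\omega)^{1/2}w(\omega')^{1/2})$. Their Hilbert--Schmidt norms are at most $(2\gamma)^r$. This proves \eqref{eq:Haagerup}.

In particular $\|T_n\|\leq4\gamma<1$, so each $1+T_n$ is inverted by its Neumann series. The part of degree $r$ of $h_n$ or of $h_n^{-1}$ is a sum as in \eqref{eq:Haagerup}, with coefficients in $\{0,\pm1\}$, over paths with all $n_j\leq n$. The commutator with $N_0$ multiplies $T_\omega$ by $z_{a_0}-z_{a_r}$, whose modulus is at most $r\ell_n$. Summing over $r\geq1$ gives both bounds.
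\end{proof}

We take $\gamma$ so small that $\|h_n^{\pm1}-1\|\leq\frac12$ for all $n$.

\subsection{Distributing a commutator over the scales}

For $k\in\K$, we introduce the weighted norm $\|k\|_d^2:=\sum_{a,b}d_{ab}\|k_{ab}\|_2^2$.

\begin{lemma}\label{lem:scales}
If $\gamma$ is small enough, then every $k\in\K$ can be written as
$$k=\sum_{n=0}^Lh_n^{-1}v_nh_{n-1}\qquad\text{with}\quad v_n\in P_n\K\quad\text{and}\quad\sum_{n=0}^L\ell_n\|v_n\|_2^2\leq C\|k\|_d^2.$$
\end{lemma}

\begin{proof}
Put $k_n:=(P_n-P_{n-1})k$, where $P_{-1}:=0$. The blocks of $k_n$ satisfy $\ell_n/2<d_{ab}\leq\ell_n$, so $\sum_n\ell_n\|k_n\|_2^2\leq2\|k\|_d^2$. As a first approximation, take $v_n:=P_n(h_nk_nh_{n-1}^{-1})$. These vectors obey the required bound, and the error is
$$k':=k-\sum_nh_n^{-1}v_nh_{n-1}=\sum_nk'_n,\qquad k_n':=h_n^{-1}\big((\id-P_n)(h_nk_nh_{n-1}^{-1}-k_n)\big)h_{n-1}.$$

Consider the norm $\|x\|_{(n)}:=\|x\|_2+\ell_n^{-1}\|[N_0,x]\|_2$ on $\K$. The map $\id-P_n$ is a contraction for it, and $\|k_n\|_{(n)}\leq2\|k_n\|_2$. By Lemma \ref{lem:h}, left and right multiplication by $h_n^{\pm1}$ and by $h_{n-1}^{\pm1}$ are within $C\gamma$ of the identity for this norm. Hence $\|k_n'\|_{(n)}\leq C\gamma\|k_n\|_2$.

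For every $d>0$, we have $\sum_n(\ell_n+d^2/\ell_n)^{-1}\leq4/d$. So the Cauchy--Schwarz inequality gives, on each block,
$$d_{ab}\|k'_{ab}\|_2^2\leq4\sum_n\Big(\ell_n+\frac{d_{ab}^2}{\ell_n}\Big)\|(k_n')_{ab}\|_2^2.$$
We sum over $a,b$ and use $d_{ab}^2\leq\ell_n^2+|z_a-z_b|^2$:
$$\|k'\|_d^2\leq8\sum_n\ell_n\|k_n'\|_{(n)}^2\leq C\gamma^2\|k\|_d^2.$$
For small $\gamma$, this means $\|k'\|_d\leq\frac12\|k\|_d$. Repeating the procedure with $k'$ and summing the geometric series proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

We fix $\gamma$ as above and proceed in three steps.

\medskip\noindent\emph{Step 1: a derivation that sends $Z$ to $1\otimes1$.} Let $u=(u_\Delta,u_0,\dots,u_L)$ correspond to $(c,c_0,\dots,c_L)$. With $\delta_u(h^{-1}):=-h^{-1}\delta_u(h)h^{-1}$, the Leibniz rule gives
$$\delta_uZ=h\big(\delta_uN+kN-Nk\big)h^{-1},\qquad\text{where}\quad k=h^{-1}\delta_uh=\sum_nh_n^{-1}\delta_u(T_n)h_{n-1}.$$
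So we have to solve $\delta_uN+kN-Nk=V$ for $V:=h^{-1}\otimes h\in\K$. Note that
$$\|V_{ab}\|_2^2=\|e_ah^{-1}\|_2^2\|he_b\|_2^2\leq16\,m_am_b.$$

On the diagonal blocks, we take $u_\Delta:=\gamma^{-1}\ell_0^{-1/2}P_\Delta V$. Then $\delta_uN=P_\Delta V$, and $\|u_\Delta\|_2^2\leq32\gamma^{-2}$ by \eqref{eq:mass}.

For $a\neq b$, the map $x\mapsto xN-Nx$ preserves $e_a\K e_b$. By \eqref{eq:N}, it differs there from multiplication by $z_b-z_a$ by an operator of norm at most $6\gamma\ell_0\leq d_{ab}/2$. Thus there is $k\in\K$ with $kN-Nk=V-P_\Delta V$ and
$$\|k\|_d^2\leq\sum_{a\neq b}\frac{4}{d_{ab}}\|V_{ab}\|_2^2\leq64\sum_{a,b}\frac{m_am_b}{d_{ab}}\leq128.$$
We apply Lemma \ref{lem:scales} to $k$ and put $u_n:=\gamma^{-1}\ell_n^{1/2}v_n$, so that $\delta_uT_n=v_n$. Altogether,
$$\delta_uZ=1\otimes1\qquad\text{and}\qquad\|u_\Delta\|_2^2+\sum_n\|u_n\|_2^2\leq C_0^2$$
for an absolute constant $C_0$.

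\medskip\noindent\emph{Step 2: the conjugate relation.} In the definition of $Z$, replace $h^{-1}$ by $\sum_{r\leq j}(1-h)^r$. This gives elements $Z_j\in\cP$ with $Z_j\to Z$ in norm, $\delta_uZ_j\to1\otimes1$ in $\K$, and $\delta_uZ_j^\ast=0$. Let $F$ be any noncommutative polynomial in two variables. We apply Lemma \ref{lem:Malliavin} to $F(Z_j,Z_j^\ast)$ and let $j\to\infty$ to obtain
\begin{equation}\label{eq:bounded}
\big|(\tau\otimes\tau)\big((\partial F)(Z,Z^\ast)\big)\big|\leq C_0\|F(Z,Z^\ast)\|_2.
\end{equation}

\medskip\noindent\emph{Step 3: removing the grid.} Let $\ell_0$ tend to zero along a sequence. The operators $h$, $h^{-1}$, and $N$ stay bounded, so they define elements of the tracial ultraproduct, which we denote by the same letters. By \eqref{eq:N}, the limit $N$ is normal with spectral distribution $\mu$. Its spectrum is $\supp\mu$, as the trace is faithful. Similarity preserves the spectrum and the Brown measure, so $Z=hNh^{-1}$ satisfies $\sigma(Z)=\supp\mu$ and $\mu_Z=\mu$. The inequalities \eqref{eq:bounded} involve only $\ast$-moments and pass to the limit. By the Riesz representation theorem, $\xi_Z$ exists and $\|\xi_Z\|_2\leq C_0$. Thus $\Phi^\ast(Z)\leq4C_0^2$. \qed

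\section{Applications to capacity and to Gibbs laws}\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:capacity}}

We use two classical facts \cite[Chapters I and II]{Lan72}. By Frostman's theorem, a compact set $K$ of positive capacity carries a probability measure $\nu_K$ with $U^{\nu_K}\leq\capa(K)^{-1}$ everywhere. By the maximum principle, an upper bound for $U^\nu$ on $\supp\nu$ holds everywhere.

Theorem \ref{thm:energy} gives $\int U^{\mu_Z}d\mu_Z\leq\pi\Phi^\ast(Z)^{1/2}$. This proves the lower bound in (iii). It also shows that $\mu_Z$ vanishes on polar sets if $\Phi^\ast(Z)<\infty$. Theorem \ref{thm:converse}, applied to $\nu_K$, proves the upper bound in (iii) and the remaining implication in (i).

For (ii), suppose that $\nu$ is compactly supported and vanishes on polar sets. The set $\{U^\nu=\infty\}$ is polar, because $\int U^\nu d\nu_K=\int U^{\nu_K}d\nu<\infty$ whenever $\capa(K)>0$. So the compact sets $K_j:=\supp\nu\cap\{U^\nu\leq j\}$ exhaust $\nu$. By the maximum principle, the potential of $\nu|_{K_j}$ is at most $j$ everywhere. The measure $\sum_{j\geq1}2^{-j}\nu|_{K_j}$ therefore has bounded potential and the same null sets as $\nu$. We normalize it and apply Theorem \ref{thm:converse}. \qed

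\begin{example}\label{ex:Cantor}
Let $K$ be the four-corner Cantor set whose $k$-th generation consists of $4^k$ squares of side $s_k=4^{-k}(k+3)^2$. It has Hausdorff dimension one. Its natural probability measure $\mu$ gives mass $O(4^{-k})$ to every disc of radius $s_k$. Since $\sum_k4^{-k}/s_{k+1}<\infty$, the potential $U^\mu$ is bounded. Thus $K$ is the spectrum of an operator $Z$ with $\Phi^\ast(Z)<\infty$. By Theorem \ref{thm:density}, the conjugate variables of such an operator cannot be Lipschitz. For $s_k=4^{-k}$, in contrast, the Cantor set has finite length, and so every operator with spectrum in it has infinite free Fisher information.
\end{example}

\subsection{Gibbs laws and $q$-Gaussian variables}

Let $V$ be a selfadjoint noncommutative polynomial. A tuple $X$ solves the \emph{Schwinger--Dyson equation} with potential $V$ if the cyclic derivatives of $V$, evaluated at $X$, are conjugate variables for $X$. Such tuples arise as large $N$ limits of random matrices that follow a Gibbs law; see \cite{GS09}. Being polynomials, these conjugate variables are Lipschitz. The $q$-Gaussian variables also have Lipschitz conjugate variables for all $-1<q<1$ \cite{MS23}.

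\begin{corollary}
Let $X=(X_1,\dots,X_n)$ be a $q$-Gaussian tuple with $-1<q<1$, or a solution of the Schwinger--Dyson equation for any selfadjoint polynomial potential. Let $a_0,\dots,a_n\in\C$, where $a_1,\dots,a_n$ span $\C$ over $\R$. Then the Brown measure of
$$a_0+a_1X_1+\dots+a_nX_n$$
has a bounded density with respect to planar Lebesgue measure.
\end{corollary}

\begin{proof}
An invertible real linear change of variables preserves the existence of Lipschitz conjugate variables, and a suitable one brings the operator to the form $X_1+iX_2+a_0$. Now apply Theorem \ref{thm:density}.
\end{proof}

No convexity or smallness of the potential is needed here. The spanning condition cannot be dropped, since without it the spectrum lies on a line.

\end{document}
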